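\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\wt}{\widetilde}

\title[Termination in the monomial case]{A short proof of termination
in the monomial case in dimension 3}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E15}

\begin{document}

\begin{abstract}
The Idealistic Filtration Program approaches resolution of singularities by
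first reducing to a monomial case and then resolving that case. In dimension
3, Kawanoue and Matsuki have given two proofs that their algorithm for the
monomial case terminates. Both distinguish five configurations of boundary
divisors, and the second also needs a study of the Moh--Hauser jumping
phenomenon. We give a short, self-contained proof that needs neither. A finite
cleaning process attaches a subset of the plane to the singularity. Three
numbers read off this subset, the first being Hironaka's $\beta$, decrease
lexicographically at every blow up until the singular locus disappears.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Acknowledgement}

This paper rests on ideas of others. The number $\beta$, and the reason why it
does not increase, are Hironaka's \cite{Hi}; see \cite[\S10]{C} for a full
account and \cite{Ha} for the geometric meaning of its asymmetry. Cleaning goes
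back to Abhyankar and Hironaka. Controlling the middle coefficients of the
equation by the monomial, and the notion of the tight monomial case, come from
Benito--Villamayor \cite{BV} and Kawanoue--Matsuki \cite{KM1,KM2}. Versions of
$\beta$ appear in those papers too. Our contribution consists of the finite
form of cleaning in Lemma \ref{cleaning} and the triple in Definition
\ref{invariant}.

\section{Introduction}

\subsection{The local resolution problem}\label{problem}
Let $W$ be a nonsingular variety of dimension 3 over a field $k$, and let $E$
be a simple normal crossing divisor on $W$. An \emph{idealistic filtration} is
a finitely generated graded $\cO_W$-algebra $\cR=\bigoplus_{n\ge0}(\cI_n,n)$
given by ideals $\cO_W=\cI_0\supset\cI_1\supset\cdots$. Its singular locus is
\[
\Sing(\cR)=\{Q\in W\mid \ord_Q\cI_n\ge n\text{ for all }n\}.
\]
Let $\pi\colon\wt W\to W$ be the blow up of a nonsingular center
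$C\subset\Sing(\cR)$ having normal crossings with $E$, and let $t$ be a local
equation of the exceptional divisor. The \emph{transformation} of $(W,\cR,E)$
is $(\wt W,\wt\cR,\wt E)$, where $\wt E=\pi^{-1}(E\cup C)$ and $\wt\cR$ is the
smallest idealistic filtration containing $t^{-n}\cI_n\cO_{\wt W}$ at level $n$
for all $n$.

The local problem starts from a closed point $P\in\Sing(\cR)$. We choose a
center through $P$, in a neighborhood of $P$. An opponent then chooses a closed
point $\wt P\in\Sing(\wt\cR)$ over $P$, and the process is repeated at $\wt P$.
A rule for choosing centers achieves \emph{local resolution} if, whatever the
opponent does, after finitely many steps no such point is left.

\subsection{Known solutions in the monomial case}
In \cite{KM1} the problem is reduced to the \emph{monomial case}, by an
induction involving an invariant $\sigma$ that does not increase under
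transformations. The difficult monomial case is the one with $\tau=1$, where
$\cR$ is governed by one equation
\[
h=z^q+a_1z^{q-1}+\dots+a_q,\qquad a_i\in k[[x,y]],\quad q=p^e,
\]
and one monomial in $x,y$. The algorithm blows up a curve in the singular locus
if there is one, and the point otherwise. The main theorem of \cite{KM2} states
that after finitely many steps the singular locus is empty, or $\sigma$ drops,
or one reaches the \emph{tight} monomial case, and that local resolution follows
in each event.

The invariant used in \cite{KM2} can increase, as in the phenomenon studied by
Moh \cite{M} and Hauser. The proof classifies the increases and shows that each
is later made up for. The earlier proof in \cite[\S5]{KM1}, which simplifies
\cite{BV}, is the closest to ours. Its invariant always decreases, but is
defined and studied separately in five configurations of ``good'' and ``bad''
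divisors.

We prove that blowing up \emph{any irreducible component of the singular locus}
at each step achieves local resolution (Theorem \ref{main}). There is no need to
stop when $\sigma$ drops or when the tight case is reached. The theorem of
\cite{KM2} is Corollary \ref{KM} below.

\subsection{Strategy of the proof}
After fixing the setting in Section 2, we proceed in three steps.

\smallskip
\noindent(1) \textbf{Cleaning} (\S\ref{sec-clean}). We collect the exponents of
$a_q$ and of the monomial in one set $S$. Finitely many translations of $z$
remove all the $q$-th powers in $a_q$ that matter.

\noindent(2) \textbf{Singular locus} (\S\ref{sec-sing}). After cleaning, the
set $S$ determines the singular locus.

\noindent(3) \textbf{Strict decrease} (Section 4). The transformations fall into
three groups, and each group lowers one entry of a triple read off $S$ without
raising the earlier entries.

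\smallskip
Section 5 translates the result into the language of \cite{KM2}, and Section 6
compares the proofs.

\subsection{Conventions}
The field $k$ is algebraically closed. In characteristic $p>0$ we have $q=p^e$
with $e\ge0$, and in characteristic zero $q=1$. We compute in
$A=\widehat{\cO_{W,P}}$ and write $I_n=\cI_nA$. Since $\cO_{W,P}$ is excellent,
passing to $A$ preserves orders of ideals and reducedness. The Hasse derivative
$\partial_z^{(j)}f$ is the coefficient of $T^j$ in $f(z+T)$. Pairs of numbers are
compared componentwise.

\section{The setting for the monomial case}

Fix a positive integer $a$. For $\mu=(\mu_x,\mu_y)\in\frac1a\ZZ_{\ge0}^2$ put
\[
M_n=x^{\lceil n\mu_x\rceil}y^{\lceil n\mu_y\rceil}\quad(n>0),
\qquad M_n=1\quad(n\le0).
\]
The following definition lists all that we use about the monomial case.

\medskip
\noindent\fbox{\textbf{Setting}}

\begin{defn}\label{presentation}
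A \emph{presentation} of $(W,\cR,E)$ at a closed point $P\in\Sing(\cR)$ consists
of elements $x,y,z\in A$ such that $(x,y,z-z(P))$ is a regular system of
parameters, a pair $\mu$ as above, and a polynomial
$h=z^q+a_1z^{q-1}+\dots+a_q$ with $a_i\in k[[x,y]]$, subject to three conditions.
\begin{itemize}
\item[(A)] Every component of $E$ through $P$ is $V(x)$ or $V(y)$, and
$V(M_a)\subset E$.
\item[(B)] We have $h\in I_q$ and $M_a\in I_a$, and for every $n$
\[
I_n\subset J_n:=\sum\nolimits_{b\ge0}h^bM_{n-bq}A.
\]
\item[(C)] The monomial $M_i$ divides $\partial_z^{(q-i)}h$ for $0<i<q$.
\end{itemize}
\end{defn}

\begin{rem}\label{dictionary}
A triplet in the monomial case with $\tau=1$, as defined in
\cite[\S2 and \S4.1]{KM2}, has a presentation. That definition provides
parameters $(x,y,z)$, a Weierstrass polynomial $h\in I_q$ and a monomial
$M_a\in I_a$ satisfying (A). Its condition 3 says that when $f\in I_n$ is
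expanded as $\sum_bc_bh^b$, with $c_b\in k[[x,y]][z]$ of degree $<q$ in $z$, then
$M_{n-bq}$ divides $c_b$. This gives (B). Its condition 4 gives
$\partial_z^{(q-i)}h\in I_i$. For $0<i<q$ this polynomial has degree $<q$, so it
equals its own coefficient $c_0$, and (C) follows.
\end{rem}

The conditions are unaffected if $z$ is replaced by $z+g$ with $g\in k[[x,y]]$.
We allow $z(P)\ne0$ so that $g$ may have a constant term. As $a_i$ is the
coefficient of $z^0$ in $\partial_z^{(q-i)}h$, condition (C) gives
\begin{equation}\label{middle}
M_i\mid a_i\qquad(0<i<q).
\end{equation}
Since $M_a^{\,n}$ divides $M_n^{\,a}$ for $n>0$, condition (B) shows that for a
prime $\mathfrak p$ of $A$
\begin{equation}\label{sing}
\mathfrak p\in\Sing(\cR)\iff
\ord_{\mathfrak p}h\ge q\ \text{ and }\ \ord_{\mathfrak p}M_a\ge a.
\end{equation}
In particular $\mu_x+\mu_y\ge1$.

\section{Cleaning and the singular locus}

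\subsection{Cleaning}\label{sec-clean}

\begin{defn}
The \emph{support} of a presentation is the subset
\[
S=\{\mu\}\cup\{(i/q,\,j/q)\mid x^iy^j\text{ occurs in }a_q\}
\ \subset\ \tfrac1{aq}\ZZ_{\ge0}^2
\]
of the $(u,v)$-plane. Points of $\ZZ^2$ are called \emph{integral}. The
presentation is \emph{clean} if every integral point of $S$ is $\ge\mu$.
\end{defn}

In a clean presentation no $a_i$ has a constant term, by \eqref{middle} and
because $\mu\ne0$. Hence $h(P)=0$ gives $z(P)=0$. Then $\ord_Ph\ge q$ gives
$a_i\in(x,y)^i$ for all $i$, and so
\begin{equation}\label{sum}
u+v\ge1\quad\text{on the support of a clean presentation.}
\end{equation}

\begin{lem}[Finite cleaning]\label{cleaning}
Every presentation is made clean by finitely many translations
$z\mapsto z+g$ with $g\in k[[x,y]]$. These have the following property. If $S$
lies in a half plane $u\ge\lambda$ with $\lambda<\mu_x$, then so does the new
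support, and it has the same non-integral points on the line $u=\lambda$.
\end{lem}

\begin{proof}
The terms of $a_q$ with exponents in $q\ZZ^2$ add up to a $q$-th power $g^q$.
The presentation is clean if and only if $\ord_xg\ge\mu_x$ and
$\ord_yg\ge\mu_y$. If it is not clean, replace $z$ by $z+g$. The new last
coefficient is
\[
a_q'=h|_{z=-g}=(a_q-g^q)+R,\qquad R=\sum\nolimits_{0<i<q}a_i(-g)^{q-i}.
\]
By \eqref{middle}, for every $\lambda\le\min\{\ord_xg,\mu_x\}$ we have
\begin{equation}\label{error}
\ord_xR\ge q\lambda,\quad\text{with strict inequality if }\lambda<\mu_x.
\end{equation}
Define $g'$ from $a_q'$ as $g$ was defined from $a_q$. Every term of $(g')^q$ is
a term of $R$. Taking $\lambda=\min\{\ord_xg,\mu_x\}$, we see that
$\ord_xg'>\ord_xg$ if $\ord_xg<\mu_x$, and that $\ord_xg'\ge\mu_x$ otherwise.
The same holds for $y$. So the presentation is clean after at most
$\lceil\max\{\mu_x,\mu_y\}\rceil$ repetitions.

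If $S$ lies in $u\ge\lambda$ with $\lambda<\mu_x$, then $\ord_xg\ge\lambda$, and
$\ord_xR>q\lambda$ by \eqref{error}. Thus in the region $u\le\lambda$ each
repetition does nothing but delete integral points.
\end{proof}

\subsection{The singular locus}\label{sec-sing}
For a clean presentation, let $\alpha_x$ and $\alpha_y$ be the minima of $u$ and
of $v$ on $S$.

\begin{lem}\label{locus}
For a clean presentation, the germ of $\Sing(\cR)$ at $P$ is the union of the
point $P$, the curve $V(z,x)$ if $\alpha_x\ge1$, and the curve $V(z,y)$ if
$\alpha_y\ge1$.
\end{lem}

\begin{proof}
By \eqref{sing}, the curve $V(z,x)$ lies in $\Sing(\cR)$ if and only if
$\mu_x\ge1$ and $x^i\mid a_i$ for all $i$. By \eqref{middle} this means
$\alpha_x\ge1$. The same holds for $V(z,y)$.

Now let $\mathfrak p\in\Sing(\cR)$ be any non-maximal prime of $A$. It contains
$M_a$ and $h$, so it contains exactly one of $x$ and $y$, say $x$. Then
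$\mu_x\ge1$ by \eqref{sing}, so $h\equiv z^q+f(y)$ modulo $x$, where
$f=a_q(0,y)$. The prime $\mathfrak p/(x)$ of $k[[y,z]]$ has height one. Let
$\varphi$ generate it. By \eqref{sing}, $\varphi^q$ divides $z^q+f$. Hence
$\varphi(0,z)$ has order 1, and by Weierstrass preparation we may take
$\varphi=z+g(y)$. Substituting $z=-g$ gives $f=g^q$. A term of $f$ would
therefore give an integral point of $S$ with $u=0<\mu_x$, which cleanness
forbids. So $g=0$ and $\mathfrak p=(z,x)$.
\end{proof}

\begin{rem}\label{algebraic}
If $\alpha_x\ge1$, then $V(x)$ is a component $D$ of $E$ by (A), and $V(z,x)$ is
the formal germ of the algebraic set $D\cap\Sing(\cR)$. Thus, near $P$, every
irreducible component of $\Sing(\cR)$ is nonsingular and has normal crossings
with $E$. It can be used as a center.
\end{rem}

\section{The invariant and its behavior under transformations}

\subsection{The algorithm}\label{algorithm}\

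\medskip
\noindent\fbox{\textbf{Algorithm}}\quad
Blow up any irreducible component of $\Sing(\cR)$ through $P$.

\medskip
Fix a clean presentation at $P$, a center $C$ chosen in this way, and a closed
point $\wt P\in\Sing(\wt\cR)$ over $P$. By Lemma \ref{locus}, the center is
$V(z,x)$, $V(z,y)$ or $P$, and
\begin{equation}\label{isolated}
C=P\ \Longrightarrow\ \alpha_x<1\text{ and }\alpha_y<1.
\end{equation}
Write the ideal of $C$ as $(z)+\mathfrak c$, where $\mathfrak c$ is $(x)$, $(y)$
or $(x,y)$. Then $a_i\in\mathfrak c^i$ for all $i$. Exactly one point over $P$
lies in the $z$-chart alone. There $h/z^q=1+\sum a_i/z^i$ takes the value 1, so
that point is not $\wt P$. This leaves the five types in the table below, in
which $t$ defines the exceptional divisor, $\wt x$ and $\wt y$ vanish at $\wt P$,
and $c\in k\setminus\{0\}$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
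\text{type}&C&(x,y)&t&L(u,v)\\ \hline
\mathrm X&V(z,x)&(\wt x,\ \wt y)&\wt x&(u-1,\ v)\\
\mathrm Y&V(z,y)&(\wt x,\ \wt y)&\wt y&(u,\ v-1)\\
\mathrm P_0&P&(\wt x,\ \wt x\wt y)&\wt x&(u+v-1,\ v)\\
\mathrm P_\infty&P&(\wt x\wt y,\ \wt y)&\wt y&(u,\ u+v-1)\\
\mathrm P_c&P&(\wt x,\ \wt x(\wt y+c))&\wt x&(u+v-1,\ 0)
\end{array}
\]
Put $\wt z=z/t$, $\wt h=h/t^q$ and $\wt\mu=L(\mu)$.

\begin{lem}\label{transform}
The data $(\wt x,\wt y,\wt z,\wt\mu,\wt h)$ form a presentation at $\wt P$, with
the same $q$ and $a$. In the first four types it is clean, and its support is
$L(S)$.
\end{lem}

\begin{proof}
The polynomial $\wt h$ is monic in $\wt z$, with coefficients
$\wt a_i=a_i/t^i\in k[[\wt x,\wt y]]$. By the table, $M_a/t^a$ is a unit times
$\wt M_a$, and $M_m/t^m$ is a multiple of $\wt M_m$ for every $m\in\ZZ$.
Condition (A) is clear, and so are $\wt h\in\wt I_q$ and $\wt M_a\in\wt I_a$. The
identity
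\[
h^bM_{n-bq}/t^n=\wt h^{\,b}\cdot M_{n-bq}/t^{n-bq}
\]
gives $t^{-n}I_n\subset\wt J_n$. The ideals $\wt J_n$ decrease and satisfy
$\wt J_m\wt J_n\subset\wt J_{m+n}$, so they contain the filtration generated by
the $t^{-n}I_n$. This proves (B). Condition (C) follows from
$\partial_{\wt z}^{(q-i)}\wt h=t^{-i}\partial_z^{(q-i)}h$.

In the first four types, distinct monomials of $a_q$ become distinct monomials
of $\wt a_q$, and the support is $L(S)$. Here $L$ preserves the relation $\ge$,
and $L^{-1}(\ZZ^2)=\ZZ^2$. Hence the new presentation is clean.
\end{proof}

In type $\mathrm P_c$ we clean the new presentation by Lemma \ref{cleaning}. In
the other types we leave it as it is. The result is the \emph{induced} clean
presentation at $\wt P$. The names of the two variables are always those
assigned by the table.

\subsection{Strict decrease of the invariant}

\begin{defn}\label{invariant}
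For a clean presentation put
\begin{gather*}
\beta_x=\min\{v\mid(\alpha_x,v)\in S\},\qquad
\beta_y=\min\{u\mid(u,\alpha_y)\in S\},\\
\nu=\begin{cases}\mu_x&\text{if }\mu_y=0,\\ \infty&\text{if }\mu_y>0,\end{cases}
\qquad\qquad
\iota=(\beta_x,\ \nu,\ \beta_y).
\end{gather*}
Triples are ordered lexicographically.
\end{defn}

The triple belongs to the presentation. Since we carry one presentation along
the whole sequence of blow ups, we need no independence of choices.

\begin{prop}\label{decrease}
The induced clean presentation satisfies $\wt\iota<\iota$.
\end{prop}

\begin{proof}
We begin with Hironaka's observation:
\begin{equation}\label{hironaka}
\text{if $(u,v)\in S$ minimizes $u+v$ on $S$, then $v\le\beta_x$.}
\end{equation}
Indeed, $u+v\le\alpha_x+\beta_x$ and $u\ge\alpha_x$.

\smallskip
\noindent\underline{Types $\mathrm Y$ and $\mathrm P_\infty$: the first entry drops.}

The map $L$ fixes $u$ and is increasing in $v$, so it sends
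$(\alpha_x,\beta_x)$ to $(\wt\alpha_x,\wt\beta_x)$. Hence
$\wt\beta_x=\beta_x-1$ in type $\mathrm Y$. In type $\mathrm P_\infty$ we get
$\wt\beta_x=\beta_x+\alpha_x-1<\beta_x$ by \eqref{isolated}.

\smallskip
\noindent\underline{Types $\mathrm X$ and $\mathrm P_0$: the third entry drops.}

By symmetry with the previous case, $\wt\beta_y<\beta_y$. The number $\mu_y$ is
unchanged, and if it is zero then $\wt\mu_x=\mu_x-1$. So $\wt\nu\le\nu$. In type
$\mathrm X$ we have $\wt\beta_x=\beta_x$. In type $\mathrm P_0$ the number
$\wt\beta_x$ is the $v$-coordinate of a point of $S$ minimizing $u+v$, so
$\wt\beta_x\le\beta_x$ by \eqref{hironaka}.

\smallskip
\noindent\underline{Type $\mathrm P_c$: the second entry drops.}

Here $\wt\mu_y=0$ and $\wt\nu=\mu_x+\mu_y-1$, which is less than $\nu$ whether or
not $\mu_y=0$. It remains to show $\wt\beta_x\le\beta_x$. Let $d=\ord_Pa_q$,
possibly infinite, and put $\lambda=d/q-1$. Before cleaning, all points of the
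new support that come from $\wt a_q$ satisfy $u\ge\lambda$.

If $\lambda\ge\wt\mu_x$, then all these points are $\ge\wt\mu$. The presentation
is already clean, and $\wt\beta_x=0$.

Suppose $\lambda<\wt\mu_x$, that is, $d/q<\mu_x+\mu_y$. Let $\Phi$ be the
homogeneous part of degree $d$ of $a_q$, and let $x^iy^j$ be the monomial of
$\Phi$ with the largest $j$. The point $(i/q,j/q)$ minimizes $u+v$ on $S$ and is
not $\ge\mu$. By cleanness it is not integral. As $i+j=d$, the point
$(\lambda,j/q)$ is not integral either. Now
\begin{equation}\label{initial}
\wt a_q\equiv\wt x^{\,d-q}\,\Phi(1,\wt y+c)\pmod{\wt x^{\,d-q+1}},
\end{equation}
and the polynomial $\Phi(1,\wt y+c)$ has degree exactly $j$. So $(\lambda,j/q)$
lies in the new support. By Lemma \ref{cleaning}, after cleaning the support
still contains this point and still lies in $u\ge\lambda$. Therefore
$\wt\beta_x\le j/q\le\beta_x$, by \eqref{hironaka}.
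\end{proof}

\subsection{Termination}

\begin{thm}\label{main}
Suppose that $(W,\cR,E)$ has a presentation at $P$; for instance, suppose that it
is in the monomial case with $\tau=1$. Then the algorithm of \S\ref{algorithm}
can be applied at every singular point that it reaches, and every sequence
\[
P=P_0\longleftarrow P_1\longleftarrow P_2\longleftarrow\cdots,
\qquad P_i\in\Sing(\cR_i),
\]
that it produces is finite. Thus it achieves local resolution, however the
components are chosen.
\end{thm}

\begin{proof}
Take a clean presentation at $P_0$ (Lemma \ref{cleaning}) and the induced ones at
the later points. By Remark \ref{algebraic}, the algorithm applies at each $P_i$.
The integers $q$ and $a$ do not change, so $\iota$ takes its values in the
well-ordered set $(\frac1{aq}\ZZ_{\ge0}\cup\{\infty\})^3$. By Proposition
\ref{decrease}, it decreases at every step.
\end{proof}

\section{The tight monomial case and the theorem of Kawanoue--Matsuki}

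It remains to check that the two procedures of \cite{KM2} are instances of our
algorithm.

\subsection{The tight monomial case}
We recall the definitions from \cite[\S4]{KM2}. Let $\xi$ be $P$ or the generic
point $\xi_D$ of a component $D$ of $E$ through $P$. One sets
\[
\HH(\xi)=\min\{\ord_\xi(a_q)/q,\ \ord_\xi(M_a)/a\},
\]
computed in any coordinates that are \emph{well-adapted} at $\xi$. This means
that if the first number is smaller than the second, then the initial form of
$a_q$ at $\xi$ is not a $q$-th power. The case is \emph{tight} if
$\HH(P)=\sum_D\HH(\xi_D)$. The procedure for the tight case, given by the
invariant $\Gamma_{\mathrm{tight}}$, selects as few components $D$ as possible
with $\sum\HH(\xi_D)\ge1$, using a rule to break ties. Its center is their
intersection with $\Sing(\cR)$.

A clean presentation is well-adapted at every such $\xi$. For if the first number
is the smaller one, then no point of $S$ coming from the initial form is
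$\ge\mu$, so none is integral. Hence
\[
\HH(P)=\min\nolimits_S(u+v),\qquad
\HH(\xi_{V(x)})=\alpha_x,\qquad\HH(\xi_{V(y)})=\alpha_y.
\]
If $V(x)$ is not a component of $E$, then $\alpha_x=\mu_x=0$, and likewise for
$y$. So the case is tight exactly when $(\alpha_x,\alpha_y)\in S$, that is, when
$S$ has a least element.

\begin{prop}\label{tight}
In the tight case, the center given by $\Gamma_{\mathrm{tight}}$ exists and is an
irreducible component of $\Sing(\cR)$. The induced support at any singular point
$\wt P$ over $P$ again has a least element.
\end{prop}

\begin{proof}
By \eqref{sum} we have $\alpha_x+\alpha_y\ge1$, so the center exists. If
$\alpha_x\ge1$ or $\alpha_y\ge1$, one divisor is selected, and by Lemma
\ref{locus} the center is a curve of $\Sing(\cR)$. Otherwise both are selected,
and the center is the isolated point $P$.

In the first four types, $L$ sends the least element of $S$ to a least element
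of $L(S)$. We show that type $\mathrm P_c$ does not occur. In that type
$0<\alpha_x,\alpha_y<1$, so $\lambda=\alpha_x+\alpha_y-1$ lies in $[0,1)$. If the
least element is $\mu$, then $\wt\mu=(\lambda,0)$, contrary to \eqref{sum} at
$\wt P$. Otherwise $\lambda<\wt\mu_x$, and \eqref{initial} holds with $\Phi$ a
nonzero constant times $x^{q\alpha_x}y^{q\alpha_y}$. Before cleaning, the new
support then contains $(\lambda,0)$ and $(\lambda,\alpha_y)$. Take the first point
if $\lambda>0$ and the second if $\lambda=0$. It is not integral, so it survives
cleaning by Lemma \ref{cleaning}. It has $u+v<1$, again contrary to \eqref{sum}.
\end{proof}

\subsection{The theorem of Kawanoue--Matsuki}
The algorithm of \cite[\S5.1]{KM2} blows up one of the curves of $\Sing(\cR)$
through $P$, chosen by a fixed rule, or $P$ itself if there is no such curve. It
stops only in the three cases listed below. Until then, the filtration is
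transformed as in \S\ref{problem}, without saturation
\cite[Remark 1 (3)]{KM2}.

\begin{cor}[{\cite[Theorem 1]{KM2}}]\label{KM}
In the monomial case with $\tau=1$ in dimension $3$, the algorithm of
\cite[\S5.1]{KM2} reaches one of the following after finitely many steps.
\begin{itemize}
\item[\rm(1)] There is no singular point over the point under consideration.
\item[\rm(2)] The invariant $\sigma$ drops.
\item[\rm(3)] The case is tight. The procedure given by
$\Gamma_{\mathrm{tight}}$ then reaches {\rm(1)} or {\rm(2)} after finitely many
further steps.
\end{itemize}
In each case the process extends to a local resolution of $(W,\cR,E)$.
\end{cor}

\begin{proof}
A presentation exists by Remark \ref{dictionary}. Every center of the algorithm
is an irreducible component of the singular locus. By Proposition \ref{tight},
the procedure for the tight case can be repeated until (1) or (2) holds, and its
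centers are also such components. By Theorem \ref{main} both are finite, and
continuing with the algorithm of \S\ref{algorithm} gives a local resolution.
\end{proof}

\begin{rem}
In case (2), \cite{KM2} returns to the reduction step and argues by induction on
$\sigma$. One may still do so, but Theorem \ref{main} resolves the given triplet
without it. The reduction of an arbitrary filtration to the monomial case
\cite[\S4]{KM1} is a separate matter, which we neither use nor simplify.
\end{rem}

\section{Comparison with the earlier proofs}

\subsection{Comparison table}\

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|p{0.27\textwidth}|p{0.43\textwidth}}
Proof&Invariant&What the proof requires\\ \hline
\cite{Hi}, \cite{C}&$(\beta,1/\epsilon,\alpha)$&
preparation of both $z$ and $y$, by possibly infinite processes\\
\cite{KM1}&one formula for each of five configurations&
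a study of the passages between configurations\\
\cite{KM2}&a pair of words, which may increase&
the same study, a classification and a bound for the jumps, and eventual
decrease\\
here&$(\beta_x,\nu,\beta_y)$&
finite cleaning of $z$, and Proposition \ref{decrease}
\end{tabular}
\end{center}

\medskip
When $V(x)$ is a bad divisor, meaning $\alpha_x<\mu_x$, our $\beta_x$ is the
number $\rho_x$ of \cite{KM1,KM2}. Putting $\mu$ into $S$ gives it a meaning for
good divisors as well. Keeping $x$ and $y$ in a fixed order, as Hironaka does,
then removes the need for configurations.

The arguments of \cite{Hi,C}, their extensions \cite{CJS,CS}, and the
alternatives \cite{HW,HP} do not assume the monomial case, and so have more to
do. The monomial shortens Hironaka's argument in two places. It bounds the
cleaning process. It also controls the transformations of type $\mathrm P_c$:
after one of them $\mu_y=0$, and $\mu_x$ then counts down until $\beta_x$ drops.
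For this reason we never have to prepare $y$ or construct a formal curve.

\subsection{Why the jumping phenomenon plays no role}
Let $p=q=2$, $a=1$ and $E=V(xy)$. Let $\cR$ be generated by
$h=z^2+xy(x+y)^2$ at level 2 and $x^2y^2$ at level 1. The presentation is clean,
with
\[
S=\{(\tfrac12,\tfrac32),\ (\tfrac32,\tfrac12),\ (2,2)\}.
\]
Type $\mathrm P_c$ with $c=1$ gives $\wt a_2=\wt x^2(\wt y^2+\wt y^3)$ and
$\wt\mu=(3,0)$. After cleaning, $\wt S=\{(1,\frac32),(3,0)\}$. The difference
$\HH(P)-\sum_D\HH(\xi_D)$, which the invariant of \cite{KM2} refines, jumps from
$1$ to $\frac32$, because cleaning deletes the \emph{lowest} term of
$\Phi(1,\wt y+c)$. Our proof uses only the \emph{highest} term, which cleaning
cannot delete. Here $\iota$ falls from $(\frac32,\infty,\frac32)$ to
$(\frac32,3,3)$.

The invariant of \cite{KM2} was designed with higher dimensions in mind. Our
argument depends on $S$ being planar, through \eqref{hironaka}, and we make no
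claim beyond dimension 3.

\end{document}
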